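\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\cell}{cell}
\def\DEF#1{\textbf{\emph{#1}}}
\def\eps{\varepsilon}
\newcommand{\GIV}{\textsc{Graphic Inverse Voronoi}}

\begin{document}

\title{Tight Bounds for the Inverse Voronoi Problem in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse Voronoi problem asks whether $k$ given vertex subsets of an $n$-vertex graph with positive edge-lengths are the Voronoi cells of $k$ sites. For trees, Bonnet, Cabello, Mohar and P\'erez-Ros\'es gave an algorithm with running time $O(N+n\log^2 n)$, where $N$ is the size of the input, and a lower bound of $\Omega(n\log n)$. We close this gap with a deterministic algorithm that takes $O(N+n\log n)$ time. For trees with unit edge-lengths we obtain $O(N)$ time.

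We also answer their questions about overlapping cells in other graphs. The problem can be solved in $O(n^{w+1})$ time for every fixed treewidth $w\ge2$, and in $(2n/k)^{O(\sqrt k)}n^{O(1)}$ time in planar graphs. For each $w\ge3$, the exponent $w+1$ is optimal under the hyperclique hypothesis. Under the Exponential Time Hypothesis, $n^{O(\sqrt k)}$ is optimal for planar graphs and the trivial bound $n^{O(k)}$ is optimal for general graphs.

\medskip
\textbf{Keywords:} Voronoi diagram, inverse Voronoi problem, trees, treewidth, planar graphs, optimal algorithms, conditional lower bounds.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with $n$ vertices and edge-lengths $\lambda\colon E(G)\to\RR_{>0}$, and let $d$ be its shortest-path metric. A set $\Sigma$ of vertices, called \DEF{sites}, assigns to each $x\in\Sigma$ the \DEF{Voronoi cell}
\[
  \cell(x,\Sigma)~=~\{v\in V(G)\mid d(x,v)=d(\Sigma,v)\},
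  \qquad\text{where}\quad d(\Sigma,v)=\min_{y\in\Sigma}d(y,v).
\]
A vertex with several closest sites lies in several cells. Bonnet, Cabello, Mohar and P\'erez-Ros\'es~\cite{BCMP} introduced the problem of recovering the sites from the cells.

\begin{quote}
\GIV\\
Input: A graph $G$ as above and sets $U_1,\dots,U_k$ whose union is $V(G)$.\\
Question: Do there exist distinct vertices $s_1,\dots,s_k$ with $U_i=\cell(s_i,\{s_1,\dots,s_k\})$ for all $i$? If so, return such a tuple, which is called a \DEF{solution}.
\end{quote}

We write $N=n+\sum_i|U_i|$. For a tree this is the size of the input, and it can be quadratic in $n$. In the generalized version from~\cite{BCMP}, each $s_i$ must also belong to a prescribed set $S_i\subseteq U_i$. All our algorithms solve the generalized version, and all our lower bounds hold for the plain one.

\paragraph{Our results.}
Our main result is that \GIV{} in trees can be solved in $O(N+n\log n)$ time (Theorem~\ref{thm:tree}). The previous bound was $O(N+n\log^2n)$, and $\Omega(n\log n)$ operations are needed in the algebraic computation tree model, even when $N=O(n)$~\cite{BCMP}. Our algorithm only adds, subtracts and compares lengths, so it is optimal. The lower bound does not cover unit edge-lengths, and for those we achieve $O(N)$ time (Theorem~\ref{thm:unit}). Both cases were left open in~\cite{BCMP}.

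Next we go beyond trees. For treewidth $w$, the known bound was $n^{O(w\log k)}$, and it required the sets $U_i$ to be disjoint. Bonnet et al.\ asked whether overlapping cells can be handled in $n^{O(w)}$ time, and in $n^{O(\sqrt k)}$ time for planar graphs. Both answers are positive. We obtain $O(n^{w+1})$ time for each fixed $w\ge2$ (Theorem~\ref{thm:tw}) and $(2n/k)^{O(\sqrt k)}n^{O(1)}$ time for planar graphs (Theorem~\ref{thm:planar}). The latter bound is at most $2^{O(\sqrt n)}$, which matches a lower bound of~\cite{BCMP} based on the Exponential Time Hypothesis (ETH). The obstacle is that all pairs of cells may intersect, even in a star. We remove it by adding up all the equalities that the overlaps impose. The sum has one term per site, and what remains is a minimization problem on a minor of $G$.

Finally we prove matching lower bounds. Assuming the ETH, there is no algorithm with running time $h(k)n^{o(k)}$ for general graphs or $h(k)n^{o(\sqrt k)}$ for planar graphs, for any computable $h$ (Theorem~\ref{thm:eth}). The first bound removes a factor $\log k$ from the exponent in~\cite{BCMP}. Assuming the hyperclique hypothesis, the exponent $w+1$ cannot be lowered for any $w\ge3$ (Theorem~\ref{thm:hyper}). We do not determine the optimal exponent for $w=2$.

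\paragraph{Related work.}
The closest work is~\cite{BCMP}, and we reuse several of its ideas: computing a single candidate solution in a tree and verifying it at the end, propagating sets of feasible distances, and contracting cells to obtain a minor. Breaking ties between sites by their index goes back to Erwig~\cite{Erwig}; see also Ducoffe~\cite{Ducoffe}. Our recursive partition of a tree into pieces with few outgoing edges is in the style of Frederickson's topology trees~\cite{Frederickson}. The lower bound for fixed treewidth follows the scheme that Bringmann and Slusallek~\cite{BS} used for subgraph isomorphism. For the related minimum consistent subset problem, where a class may receive several sites, we refer to Arimura et al.~\cite{Arimura} and Ganian et al.~\cite{Ganian}.

\paragraph{Roadmap.}
Section~\ref{sec:basics} describes Voronoi cells through conditions on edges. Sections~\ref{sec:transform} and~\ref{sec:trees} treat trees, and Section~\ref{sec:tw} treats bounded treewidth and planar graphs. The lower bounds are in Sections~\ref{sec:eth} and~\ref{sec:hyper}. Section~\ref{sec:conclusions} lists what remains open.

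\section{Basics}
\label{sec:basics}

\paragraph{Labels and parts.}
We write $[k]=\{1,\dots,k\}$. Adding, subtracting or comparing two lengths takes constant time. For a vertex $v$, let $L(v)=\{i\in[k]\mid v\in U_i\}$. For $i\in[k]$, let
\[
  W_i=\{v\mid L(v)=\{i\}\}\qquad\text{and}\qquad R_i=\{v\mid \min L(v)=i\}.
\]
Thus $W_i\subseteq R_i\subseteq U_i$. The sets $R_1,\dots,R_k$ partition $V(G)$, and we call them \DEF{parts}. An edge between two different parts is a \DEF{cross edge}.

A site belongs to no cell other than its own. Hence no solution is lost when we replace $S_i$ by $S_i\cap W_i$, and we assume that this has been done. (In the plain problem we take $S_i=W_i$.) The sets $S_i$ are now pairwise disjoint.

\paragraph{Placements and tight arcs.}
A \DEF{placement} is a tuple $s\in S_1\times\dots\times S_k$. We write $\Sigma=\{s_1,\dots,s_k\}$ and define
\[
  f_s(v)=d(s_i,v)\qquad\text{for }v\in R_i .
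\]
The placement is \DEF{Lipschitz} if $|f_s(u)-f_s(v)|\le\lambda(uv)$ for every edge $uv$. An orientation $u\to v$ of an edge is a \DEF{tight arc} if $f_s(v)=f_s(u)+\lambda(uv)$.

\begin{lemma}
\label{le:lipschitz}
If $s$ is Lipschitz, then $f_s(v)=d(\Sigma,v)$ for all $v$, and $\cell(s_i,\Sigma)$ is the set of vertices reachable from $s_i$ by tight arcs.
\end{lemma}
\begin{proof}
We have $f_s(s_i)=0$, and along any path $f_s$ grows by at most the length of the path. Hence $f_s(v)\le d(s_i,v)$ for all $i$, with equality when $v\in R_i$. This proves the first claim.

If $v\in\cell(s_i,\Sigma)$, then $f_s(v)=d(s_i,v)$, so every arc of a shortest path from $s_i$ to $v$ is tight. Conversely, a path of tight arcs from $s_i$ to $v$ has length $f_s(v)$, which gives $d(s_i,v)\le d(\Sigma,v)$.
\end{proof}

\begin{lemma}
\label{le:solution}
If $s$ is a solution, then $s$ is Lipschitz and $L(u)\subseteq L(v)$ for each tight arc $u\to v$. Moreover, each $W_i$ and each $R_i$ induces a connected subgraph.
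\end{lemma}
\begin{proof}
Since $R_i\subseteq U_i=\cell(s_i,\Sigma)$, we have $f_s=d(\Sigma,\cdot)$, so $s$ is Lipschitz. By Lemma~\ref{le:lipschitz} no tight arc leaves a set $U_i$, which is the claimed inclusion. For $v\in U_i$, take a path of tight arcs from $s_i$ to $v$. Every vertex $u$ on it satisfies $i\in L(u)\subseteq L(v)$. Therefore the path lies in $W_i$ if $v\in W_i$, and in $R_i$ if $v\in R_i$.
\end{proof}

In $O(N+|E(G)|)$ time we can compute all these sets and test that each $S_i$ is nonempty and that each $W_i$ and $R_i$ is connected. If a test fails, there is no solution. Our algorithms assume from now on that all tests succeed; in particular $k\le n$.

\section{Trees -- Transforming to constraints on edges}
\label{sec:transform}

In this section the graph is a tree $T$. We replace the overlapping sets $U_i$ by one interval constraint per cross edge. For a cross edge $uv$ with $u\in R_i$ and $v\in R_j$, define
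\[
  J(u,v)=\begin{cases}
    \{\lambda(uv)\} &\text{if }u\in U_j,\\
    \{-\lambda(uv)\} &\text{if }v\in U_i,\\
    \bigl(-\lambda(uv),\lambda(uv)\bigr) &\text{otherwise.}
  \end{cases}
\]
The first case implies $i<j$ and the second implies $j<i$, so they exclude each other. Note that $J(v,u)=-J(u,v)$. A placement $s$ is \DEF{admissible} if $f_s(u)-f_s(v)\in J(u,v)$ for every cross edge $uv$. Inside a part, $f_s$ is the distance from one vertex, so admissible placements are Lipschitz.

\begin{lemma}
\label{le:rigid}
Every solution is admissible. Moreover, for each $i\in[k]$, the set $\cell(s_i,\Sigma)$ is the same for all admissible placements $s$.
\end{lemma}
\begin{proof}
Let $s$ be a solution and let $uv$ be a cross edge with $u\in R_i$ and $v\in R_j$. The parts are connected, so $s_i$ is on the side of $u$ in $T-uv$ and $s_j$ is on the side of $v$. Therefore
\[
  f_s(u)\le d(s_j,u)=f_s(v)+\lambda(uv),
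\]
with equality exactly when $u\in U_j$. Symmetrically, $f_s(v)\le f_s(u)+\lambda(uv)$, with equality exactly when $v\in U_i$. Hence $s$ is admissible.

Now let $s$ be any admissible placement. Call an edge \emph{inner} if both endpoints lie in one set $W_i$, and \emph{outer} otherwise. We claim that the tight arcs on outer edges do not depend on $s$, and that none of them ends in $W_1\cup\dots\cup W_k$. There are two cases.
\begin{itemize}
\item Consider a cross edge $uv$ with $u\in R_i$ and $v\in R_j$. By admissibility, $v\to u$ is tight exactly when $u\in U_j$, and then $i,j\in L(u)$. The other direction is symmetric.
\item Consider an outer edge $e$ inside $R_i$. The subtree induced by $W_i$ does not use $e$, so it lies on one side of $T-e$. Since $s_i\in W_i$, the edge is tight exactly in the direction away from that side. This arc ends in $R_i\setminus W_i$.
\end{itemize}
By the claim, a path of tight arcs never uses an inner edge after an outer one. Also, all of $W_i$ is reachable from $s_i$ by tight arcs. By Lemma~\ref{le:lipschitz}, $\cell(s_i,\Sigma)$ therefore consists of the vertices reachable from $W_i$ by tight arcs on outer edges. This set does not depend on $s$.
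\end{proof}

\begin{lemma}
\label{le:check}
Given one admissible placement, we can solve the instance in $O(N)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:rigid}, either the given placement $s$ is a solution or there is none. We compute $f_s$ and the tight arcs leaving each vertex in $O(n)$ time. For each $i$, we mark $U_i$ and search from $s_i$ along tight arcs. We reject as soon as an unmarked vertex is reached, and also if the search ends with fewer than $|U_i|$ vertices. Then we erase the marks. As $T$ is a tree and no edge is tight in both directions, each arc we follow leads to a new vertex. Thus index $i$ costs $O(|U_i|)$ time.
\end{proof}

\section{Algorithms for trees}
\label{sec:trees}

In this section we find an admissible placement or detect that none exists. We first give a recurrence, and then evaluate it for arbitrary lengths and for unit lengths.

\subsection{Characterization}

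Root $T$ at any vertex and let $\rho_i$ be the top vertex of $R_i$. If $\rho_j$ has a parent $u_j$ and $u_j\in R_i$, we call $j$ a \emph{child} of $i$. This turns $[k]$ into a rooted tree, and the cross edges are the edges $u_j\rho_j$. From the leaves upwards we define
\begin{align*}
  F_i&=\{x\in S_i\mid d(x,u_j)\in Z_j\text{ for every child $j$ of $i$}\},\\
  B_i&=\{d(x,\rho_i)\mid x\in F_i\},\\
  Z_i&=\{b+\delta\mid b\in B_i,\ \delta\in J(u_i,\rho_i)\}\qquad\text{(if $i$ is not the root)}.
\end{align*}
A \DEF{witness} for $b\in B_i$ is a vertex $x\in F_i$ with $d(x,\rho_i)=b$. Note that $|B_i|\le|R_i|$.

\begin{lemma}
\label{le:recurrence}
Given all sets $B_i$, with a witness for each element, we can find an admissible placement or conclude that there is none in $O(n)$ time.
\end{lemma}
\begin{proof}
If $s$ is admissible, then induction from the leaves gives $s_i\in F_i$ for all $i$. So there is no admissible placement if the set $B_i$ of the root is empty. Otherwise we take any of its witnesses as the site of the root and continue downwards. Once $s_i\in F_i$ is chosen, we compute its distances to all of $R_i$. For each child $j$, we scan $B_j$ for a value $b$ with $d(s_i,u_j)-b\in J(u_j,\rho_j)$. It exists because $s_i\in F_i$, and we let $s_j$ be its witness. Each part and each set $B_j$ is scanned once.
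\end{proof}

\subsection{Covering a tree by annuli}

An \DEF{annulus} is a pair $(c,I)$, where the center $c$ is a vertex and $I$ is a real interval. The interval may be unbounded or a single point, and each end may be open or closed. The annulus \DEF{covers} a vertex $x$ if $d(x,c)\in I$.

To find the covered vertices we use divide and conquer. Sorting distances at each level would cost a second logarithmic factor. We avoid this by keeping the boundary of each subproblem of constant size, so that all sorted lists can be obtained by merging.

\begin{lemma}
\label{le:annuli}
Given a tree with $m$ vertices and $M$ annuli, we can mark all covered vertices in $O(q\log(2q))$ time, where $q=m+M$.
\end{lemma}
\begin{proof}
Replace each vertex $v$ by a path of copies of $v$, joined by edges of length zero. Use enough copies to give each incident edge and each annulus centered at $v$ its own copy. Distances are preserved. The new tree has $O(q)$ vertices and maximum degree at most $3$, and each vertex is the center of at most one annulus.

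\emph{The pieces.} We cut the tree recursively into subtrees, called pieces, until single vertices remain. An edge with exactly one endpoint in a piece $P$ is \emph{outgoing}, and that endpoint is a \emph{portal} of $P$. Every piece will have at most four outgoing edges. A piece $P$ with $|P|\ge2$ vertices is cut at one edge, as follows.
\begin{itemize}
\item If $P$ has at most three outgoing edges, take a centroid $z$ of $P$ and cut off a largest component of $P-z$. This component has at most $|P|/2$ vertices and at least $\max\{1,(|P|-1)/3\}\ge|P|/4$ vertices. Both new pieces have at most $3|P|/4$ vertices and at most four outgoing edges.
\item If $P$ has four outgoing edges, consider the smallest subtree containing them. It has four leaves and maximum degree $3$, so it has exactly two vertices of degree $3$, both in $P$. Cut an edge on the path between these two. Both new pieces have three outgoing edges.
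\end{itemize}
The cut is found in $O(|P|)$ time. The second case never occurs twice in a row, so the recursion has depth $O(\log(2q))$.

\emph{The lists.} For each piece $P$ and each of its portals $p$ we compute two lists:
\begin{itemize}
\item $X(P,p)$ contains the vertices $x\in P$, sorted by the key $d(x,p)$;
\item $Y(P,p)$ contains the translated interval $I-d(c,p)$ for each annulus $(c,I)$ with $c\in P$, sorted by left end, with closed ends before open ends in case of a tie.
\end{itemize}
Both lists have at most $|P|$ entries. We process the pieces bottom-up. For a single vertex the lists are trivial, and we mark the vertex if it is the center of an annulus whose interval contains $0$.

Suppose that $P$ is cut at the edge $p_1p_2$ into $P_1\ni p_1$ and $P_2\ni p_2$. For $x\in P_1$ and an annulus $(c,I)$ with $c\in P_2$,
\[
  d(x,c)\in I\quad\Longleftrightarrow\quad d(x,p_1)+\lambda(p_1p_2)\in I-d(c,p_2).
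\]
We go through the values $y=d(x,p_1)+\lambda(p_1p_2)$ in the order of $X(P_1,p_1)$. At the same time we advance in $Y(P_2,p_2)$ over the intervals whose left end does not exclude $y$. Among the intervals passed so far we remember the one that reaches farthest to the right, and we mark $x$ if it contains $y$. In $O(|P|)$ time this marks exactly the vertices of $P_1$ covered by annuli centered in $P_2$. We repeat this with the roles of $P_1$ and $P_2$ exchanged.

Now let $p$ be a portal of $P$, say $p\in P_1$. Then $p$ is a portal of $P_1$, and $d(x,p)=d(x,p_2)+D$ for all $x\in P_2$, where $D=d(p_2,p)$ is found by traversing $P$. Hence $X(P,p)$ is the merge of $X(P_1,p)$ with a copy of $X(P_2,p_2)$ shifted by $D$. Likewise, $Y(P,p)$ is the merge of $Y(P_1,p)$ with a copy of $Y(P_2,p_2)$ shifted by $-D$. As there are at most four portals, this takes $O(|P|)$ time.

Any two distinct vertices $x$ and $c$ are separated by some cut, so all covered vertices get marked. The pieces at one depth are disjoint, so each depth costs $O(q)$ time.
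\end{proof}

\begin{theorem}
\label{thm:tree}
In trees, \GIV{} can be solved in $O(N+n\log n)$ time.
\end{theorem}
\begin{proof}
We compute the sets $F_i$ and $B_i$ from the leaves upwards. For a child $j$ of $i$, the set $Z_j$ is a union of $|B_j|$ translates of one interval. After sorting $B_j$, a scan expresses $\RR\setminus Z_j$ as a union of at most $|R_j|+1$ intervals. For each of these intervals $I$ we create the annulus $(u_j,I)$. Then $F_i$ consists of the vertices of $S_i$ not covered by any annulus created for a child of $i$. We find it by applying Lemma~\ref{le:annuli} to the subtree induced by $R_i$, and one traversal then gives $B_i$ with witnesses.

Over all $i$, the subtrees have $n$ vertices and there are at most $2n$ annuli. The total time, sorting included, is $O(n\log n)$. If there is no admissible placement, then there is no solution by Lemma~\ref{le:rigid}. Lemmas~\ref{le:recurrence} and~\ref{le:check} complete the algorithm.
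\end{proof}

\subsection{Unit edge-lengths}

With unit lengths we can index distances by their position in a list. A \DEF{demand} is a pair $(u,Z)$, where $u$ is a vertex and $Z$ is a finite set of nonnegative integers. A vertex $x$ \emph{meets} it if $d(x,u)\in Z$. Such sets are stored as linked lists whose entry number $a\ge0$ tells whether $a$ belongs to the set. For lists of lengths $\ell\le\ell'$, we can form the intersection (of length $\ell$) or the union (of length $\ell'$, written into the longer list) in $O(1+\ell)$ time.

The next proof uses the sets of distances ``above'' and ``below'' a vertex from~\cite{BCMP}, with a different representation and analysis.

\begin{lemma}
\label{le:demands}
Consider a tree with $m$ vertices, unit edge-lengths and root $\rho$, a set $S$ of candidate vertices, and demands given by nonempty lists of total length $M$. In $O(m+M)$ time we can compute the set of values $d(x,\rho)$ over the candidates $x$ that meet all demands, together with one such candidate for each value.
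\end{lemma}
\begin{proof}
A \emph{record} at a vertex $v$ represents some candidates and demands located in the subtree of $v$. It consists of the sets
\begin{align*}
  A&=\{a\in\mathbb Z_{\ge0}\mid a+d(v,u)\in Z\text{ for each of its demands }(u,Z)\},\\
  B&=\{d(x,v)\mid x\text{ is one of its candidates and meets all its demands}\}.
\end{align*}
Each element of $B$ carries a candidate that attains it. A record without demands is \emph{free}; then $A=\mathbb Z_{\ge0}$, and this set is not stored. We use three operations.
\begin{itemize}
\item \emph{Create.} A candidate $v$ gives a free record at $v$ with $B=\{0\}$. A demand $(v,Z)$ gives the record $(Z,\emptyset)$.
\item \emph{Lift.} To move a record to the parent of $v$, delete the first entry of the list $A$, if there is one, and prepend an empty entry to $B$.
\item \emph{Merge.} Suppose that $(A_1,B_1)$ and $(A_2,B_2)$ are records at $v$, and that every path from an item of one to an item of the other passes through $v$. The record of all their items is
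\[
  A=A_1\cap A_2,\qquad B=(B_1\cap A_2)\cup(B_2\cap A_1).
\]
\end{itemize}
Going bottom-up, we start at each vertex $v$ with an empty free record. We merge into it the records created at $v$ and those lifted from its children. The condition for merging always holds, and the final set $B$ at $\rho$ is the answer. There are $O(m+M)$ operations.

To bound the time, give a free record a potential of twice the length of its list $B$. Give any other record the sum of the lengths of its two lists. Creations and lifts add $O(m+M)$ to the total potential. In a merge, let $a_1,b_1,a_2,b_2$ be the lengths of the lists. The new list $B$ has length at most $\max\{b_1,b_2\}$.
\begin{itemize}
\item If both records are free, the time is $O(1+\min\{b_1,b_2\})$ and the potential drops by $2\min\{b_1,b_2\}$.
\item If exactly one is free, say the second, then $A=A_1$ and $B=B_1\cup(B_2\cap A_1)$. The time is $O(1+b_2)$ and the potential drops by at least $b_2$.
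\item If neither is free, the time is $O(1+\max\{a_1,a_2\})$ and the potential drops by at least $\max\{a_1,a_2\}$.
\end{itemize}
Thus all merges together take $O(m+M)$ time.
\end{proof}

\begin{theorem}
\label{thm:unit}
In trees with unit edge-lengths, \GIV{} can be solved in $O(N)$ time.
\end{theorem}
\begin{proof}
Each interval $J(u_j,\rho_j)$ contains exactly one integer $\delta_j\in\{-1,0,1\}$. Only the nonnegative integers in $Z_j$ matter. They are obtained by shifting $B_j$ by $\delta_j$, and they fit in a list of length $|R_j|+1$. Hence Lemma~\ref{le:demands} computes $B_i$ with witnesses in time $O(|R_i|+\sum_j|R_j|)$, where $j$ ranges over the children of $i$. These bounds add up to $O(n)$, and we finish as in Theorem~\ref{thm:tree}.
\end{proof}

\section{Algorithms for bounded treewidth and planar graphs}
\label{sec:tw}

In this section $G$ is arbitrary. Let $H$ be the graph on $[k]$ obtained by contracting each part $R_i$ to a vertex $i$. The parts are connected, so $H$ is a minor of $G$. We express the problem as a minimization whose terms correspond to the vertices and edges of $H$.

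\subsection{Characterization}

A placement is \DEF{monotone} if it is Lipschitz and $L(u)\subseteq L(v)$ for every tight arc $u\to v$. For $x\in S_i$ we define
\[
  c_i(x)=\sum_{v\in U_i}d(x,v)-\sum_{v\in R_i}|L(v)|\,d(x,v).
\]
The \DEF{cost} of a placement $s$ is $\sum_ic_i(s_i)$.

\begin{lemma}
\label{le:cost}
Every monotone placement has nonnegative cost. The solutions are exactly the monotone placements of cost zero.
\end{lemma}
\begin{proof}
Each vertex $v$ lies in one part and in $|L(v)|$ of the sets $U_i$. Therefore
\[
  \sum_{i\in[k]}c_i(s_i)=\sum_{i\in[k]}\ \sum_{v\in U_i}\bigl(d(s_i,v)-f_s(v)\bigr).
\]
Let $s$ be monotone. Lemma~\ref{le:lipschitz} gives $f_s=d(\Sigma,\cdot)$, so every term on the right is nonnegative. All terms vanish exactly when $U_i\subseteq\cell(s_i,\Sigma)$ for all $i$. The reverse inclusion always holds: each vertex of $\cell(s_i,\Sigma)$ is reached from $s_i$ by tight arcs, we have $i\in L(s_i)$, and no label is lost along a tight arc. So a monotone placement is a solution if and only if its cost is zero. Finally, every solution is monotone by Lemma~\ref{le:solution}.
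\end{proof}

Monotonicity is a separate condition on each edge of $G$, and this condition involves only the sites of the parts that contain the endpoints. Let $\varphi_i(s_i)$ be $c_i(s_i)$ if the conditions on all edges inside $R_i$ hold, and $+\infty$ otherwise. For $ij\in E(H)$, let $\varphi_{ij}(s_i,s_j)$ be $0$ if the conditions on all edges between $R_i$ and $R_j$ hold, and $+\infty$ otherwise. By Lemma~\ref{le:cost}, it suffices to minimize
\[
  \Phi(s)=\sum_{i\in[k]}\varphi_i(s_i)+\sum_{ij\in E(H)}\varphi_{ij}(s_i,s_j)
\]
and to test whether the minimum is zero.

\subsection{Algorithm}

We use classical variable elimination~\cite{BB}. Given an ordering of $V(H)$, delete the vertices in this order, each time turning the neighborhood of the deleted vertex into a clique. Let $X_i$ consist of $i$ and its neighbors at the moment when $i$ is deleted. It is standard that a tree-decomposition of width $w$ gives an ordering with $|X_i|\le w+1$ for all $i$.

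\begin{lemma}
\label{le:eliminate}
Given an ordering of $V(H)$, the instance can be solved in time
\[
  O\Bigl(n^2|E(G)|+\sum_{i\in[k]}|X_i|\,2^{|X_i|}\prod_{j\in X_i}|S_j|\Bigr).
\]
\end{lemma}
\begin{proof}
All distances, all values $c_i(x)$, and the inclusions between the label sets of adjacent vertices can be computed in $O(n^3)$ time. Each edge is then tested against at most $n^2$ choices of sites. This gives the tables of all terms of $\Phi$ in $O(n^2|E(G)|)$ time.

The \emph{scope} of a table is the set of indices on which it depends. We keep at most one table per scope by adding up tables with equal scopes. Every scope is a clique of the current graph. So when $i$ is deleted, the scopes containing $i$ are subsets of $X_i$, and there are at most $2^{|X_i|}$ of them. We add these tables for each choice of $(s_j)_{j\in X_i}$ and minimize over $s_i$, remembering a minimizer. The result, with scope $X_i\setminus\{i\}$, replaces them. This preserves the minimum of the sum of all tables. There are always $O(|E(G)|+k)$ tables, so locating the relevant ones takes $O(n^2|E(G)|)$ time overall. At the end we have $\min\Phi$, and we read off a minimizer in reverse order.
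\end{proof}

\begin{theorem}
\label{thm:tw}
For each fixed $w\ge2$, \GIV{} can be solved in $O(n^{w+1})$ time in graphs of treewidth at most $w$. When $w$ is not fixed, $n^{w+O(1)}$ time suffices, even if only $H$ is required to have treewidth at most $w$.
\end{theorem}
\begin{proof}
As a minor of $G$, the graph $H$ has treewidth at most that of $G$. A tree-decomposition of $H$ of width at most $w$ can be found in linear time for fixed $w$~\cite{Bodlaender}, and in $k^{w+O(1)}$ time in general~\cite{ACP}. We apply Lemma~\ref{le:eliminate} to the corresponding ordering.

The sets $S_j$ are disjoint, so a choice of $(s_j)_{j\in X_i}$ is a set of $|X_i|$ vertices of $G$. This set determines $X_i$, and hence $i$, which is the first element of $X_i$ in the ordering. The sum in Lemma~\ref{le:eliminate} is thus at most
\[
  \sum_{r=1}^{w+1}r\,2^r\binom nr~\le~n^{w+1}\sum_{r\ge1}\frac{r\,2^r}{r!}~=~O(n^{w+1}).
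\]
The other term is always $O(n^4)$. It is $O(n^3)$ when $G$ has bounded treewidth, because then $|E(G)|=O(n)$.
\end{proof}

A $k$-vertex graph that excludes a fixed minor has treewidth $O(\sqrt k)$~\cite{AST}. Hence Theorem~\ref{thm:tw} gives $n^{O(\sqrt k)}$ time whenever $G$ excludes a fixed minor. For planar graphs we can also reduce the base.

\begin{theorem}
\label{thm:planar}
In planar graphs, \GIV{} can be solved in $(2n/k)^{O(\sqrt k)}n^{O(1)}$ time, and therefore in $2^{O(\sqrt n)}$ time.
\end{theorem}
\begin{proof}
We use the following separator theorem~\cite{Djidjev,ADGM}. Given a planar graph with nonnegative vertex weights and nonnegative vertex costs $\gamma_i$, one can find in polynomial time a vertex set $C$ with $\sum_{i\in C}\gamma_i=O\bigl((\sum_i\gamma_i^2)^{1/2}\bigr)$ whose removal leaves components with at most $2/3$ of the total weight each.

Apply it to $H$ with $\gamma_i=\log_2(2|S_i|)$ and weights $\gamma_i^2$, and let $\Gamma=\sum_i\gamma_i^2$. Order each component of $H-C$ recursively and put $C$ last. Then $X_i$ lies in the union of the separator that contains $i$ and the separators above it in the recursion. A subgraph at depth $r$ has weight at most $(2/3)^r\Gamma$. Summing a geometric series gives $\sum_{j\in X_i}\gamma_j=O(\sqrt\Gamma)$, that is,
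\[
  2^{|X_i|}\prod_{j\in X_i}|S_j|=2^{O(\sqrt\Gamma)}.
\]
Since $\log_2x\le2\sqrt x$ for all $x>0$, we have $\gamma_i\le\log_2(2n/k)+2\sqrt{k|S_i|/n}$. Together with $\sum_i|S_i|\le n$, this yields $\Gamma\le2k\log_2^2(2n/k)+8k$. The first bound now follows from Lemma~\ref{le:eliminate}. The second follows from $\sqrt k\log_2(2n/k)\le2\sqrt{2n}$.
\end{proof}

\section{Tight hardness in the number of cells}
\label{sec:eth}

In this section we prove the following.

\begin{theorem}
\label{thm:eth}
Assume the ETH and let $h$ be a computable function. Then \GIV{} cannot be solved in time $h(k)n^{o(k)}$ in general graphs, nor in time $h(k)n^{o(\sqrt k)}$ in planar graphs. This holds for unit edge-lengths and pairwise disjoint sets $U_i$.
\end{theorem}

All our reductions rely on the next lemma. When the sets $U_i$ are disjoint and connected and vertices $s_i\in U_i$ are given, we write $g(v)$, for $v\in U_i$, for the distance from $s_i$ to $v$ \emph{within the induced subgraph} $G[U_i]$.

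\begin{lemma}
\label{le:ports}
Suppose that the sets $U_i$ are disjoint and connected, all lengths are integers, and all cross edges have length $1$. Vertices $s_i\in U_i$ form a solution if and only if $g(u)=g(v)$ for every cross edge $uv$.
\end{lemma}
\begin{proof}
In a solution, no cross edge is tight, by Lemma~\ref{le:solution}. Hence the paths of tight arcs given by Lemma~\ref{le:lipschitz} stay in their cells, and $g=f_s$. On a cross edge we then have $|g(u)-g(v)|<1$, so these integers are equal.

Conversely, assume the equalities. Along an edge inside a set $U_i$, the function $g$ changes by at most the length of the edge, and along a cross edge it does not change. For $j\ne i$, a path from $s_j$ to $v\in U_i$ starts at $g=0$ and uses a cross edge. Its length is thus at least $g(v)+1>d(s_i,v)$, so $s_i$ is the only closest site to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth} for general graphs]
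By the ETH and the Sparsification Lemma~\cite{IPZ}, there is a $\delta>0$ such that \textsc{3-SAT} with $m$ clauses cannot be solved in $O(2^{\delta m})$ time. Fix a constant $\ell$ and split the clauses into $\ell$ groups of at most $\lceil m/\ell\rceil$ clauses. Let $D_i$ be the set of assignments to the variables of group $i$ that satisfy this group. We may assume that no $D_i$ is empty. We build a graph with unit lengths and $k=\ell+2$ cells.
\begin{itemize}
\item For $i\in[\ell]$, the cell $U_i$ consists of $D_i$, two vertices $a_i$ and $b_i$, and a vertex $p_{i,x}$ for each variable $x$ of group $i$. Both $a_i$ and $b_i$ are adjacent to all of $D_i$, and $b_i$ is adjacent to every $p_{i,x}$. An assignment $\alpha\in D_i$ is adjacent to $p_{i,x}$ if it sets $x$ to true.
\item We join $p_{i,x}$ to $p_{j,x}$ whenever $x$ occurs in two groups $i\neq j$.
\item We add a path $y,y',z$ and the cells $\{y,y'\}$ and $\{z\}$, and we join $y$ to every $a_i$.
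\end{itemize}
We apply Lemma~\ref{le:ports}. The condition on the edge $y'z$ says that $y'$ is a site, and then $g(y)=1$. The condition on $ya_i$ says that $g(a_i)=1$, which means $s_i\in D_i$. In that case $g(p_{i,x})$ is $1$ if $s_i$ sets $x$ to true and $2$ otherwise. The remaining cross edges say that the chosen assignments agree on shared variables. Hence there is a solution if and only if the formula is satisfiable.

The graph has $n=2^{O(m/\ell)}$ vertices and is built in time $2^{O(m/\ell)}$. An algorithm with running time $h(k)n^{o(k)}$ would decide the formula in $O(2^{\delta m})$ time once the constant $\ell$ is large enough.
\end{proof}

For planar graphs we reduce from the following problem.

\begin{quote}
\textsc{Grid Tiling}\\
Input: Integers $\ell,t$ and sets $M_{a,b}\subseteq[t]^2$ for $a,b\in[\ell]$.\\
Question: Can we pick $(x_{a,b},y_{a,b})\in M_{a,b}$ for all $a,b$ so that $x_{a,b}=x_{a+1,b}$ whenever $a<\ell$, and $y_{a,b}=y_{a,b+1}$ whenever $b<\ell$?
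\end{quote}

Under the ETH it cannot be solved in $h(\ell)t^{o(\ell)}$ time for any computable $h$~\cite[Chapter~14]{Cygan}.

\begin{proof}[Proof of Theorem~\ref{thm:eth} for planar graphs]
Assume $\ell\ge3$. All edges have unit length, and there are two kinds of cells.
\begin{itemize}
\item The \emph{tile} $(a,b)$ is a grid on $\{0,\dots,2t\}^2$ with some pendant vertices. For each $(x,y)\in M_{a,b}$, one pendant vertex is attached to the grid point $(x+y,\,t+x-y)$. We call the corners $(0,0)$, $(2t,0)$, $(2t,2t)$, $(0,2t)$ west, north, east and south, in this order.
\item A \emph{connector} between two corners is a path with $4t+2$ edges, whose ends are joined to these corners by one cross edge each. We put a connector between the east corner of $(a,b)$ and the west corner of $(a+1,b)$, where $a$ is taken \emph{modulo $\ell$}. For $b<\ell$, we put a connector between the north corner of $(a,b)$ and the south corner of $(a,b+1)$.
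\end{itemize}
The tiles form a grid on a cylinder, so the graph is planar. It has $O(\ell^2t^2)$ vertices and fewer than $3\ell^2$ cells. By Lemma~\ref{le:ports}, sites for the tiles extend to a solution exactly when, for every connector, the values of $g$ at its two corners add up to $4t+2$.

In a tile, the values of $g$ at the west and east corners add up to $4t$ if the site is a grid point, and to $4t+2$ if it is a pendant vertex. Fix $b$ and consider the ring of $\ell$ connectors through the tiles $(a,b)$. They force the values at all west and east corners of these tiles to add up to $\ell(4t+2)$. Thus, in a solution, the site of every tile is a pendant vertex.

The pendant vertex for $(x,y)$ has distances
\[
  t+2x+1,\qquad 3t-2x+1,\qquad t+2y+1,\qquad 3t-2y+1
\]
to the west, east, south and north corners, respectively. So an east--west connector requires exactly that its two tiles pick the same $x$, and a north--south connector that they pick the same $y$. The equality $x_{\ell,b}=x_{1,b}$ follows from the others. The two instances are therefore equivalent. Since $k=\Theta(\ell^2)$, a running time of $h(k)n^{o(\sqrt k)}$ would contradict the lower bound for \textsc{Grid Tiling}.
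\end{proof}

\section{Tight hardness for fixed treewidth}
\label{sec:hyper}

In this section we reduce from the following problem.

\begin{quote}
\textsc{$\ell$-Hyperclique}\\
Input: A $3$-uniform hypergraph with vertex set $[\nu]$.\\
Question: Are there $\ell$ vertices such that every three of them form a hyperedge?
\end{quote}

The ($3$-uniform) \DEF{hyperclique hypothesis}~\cite{LVW} states that there are no $\ell>3$ and $\eps>0$ for which this problem can be solved in $O(\nu^{\ell-\eps})$ time.

\begin{theorem}
\label{thm:hyper}
Let $w\ge3$ and $\eps>0$. Unless the hyperclique hypothesis fails, \GIV{} cannot be solved in $O(n^{w+1-\eps})$ time in graphs of treewidth at most $w$. This holds for disjoint sets $U_i$ and integer edge-lengths bounded by $O(n)$.
\end{theorem}

Let $\ell=3(w+1)$ and $t=\nu^3$, and assume that there is at least one hyperedge. As in~\cite{BS}, we split the $\ell$ positions of the hyperclique into $w+1$ blocks of three. We first write a system of constraints on variables with values in $[t]$.
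\begin{itemize}
\item Each block has a variable whose value encodes a triple in $[\nu]^3$. We denote by $y(a)$ the variable of the block that contains position $a$.
\item Each set $\tau$ of three positions has a variable $z_{\tau,a}$ for each $a\in\tau$. A binary constraint says that $z_{\tau,a}$ is the vertex that $y(a)$ assigns to position $a$. A ternary constraint says that the three variables of $\tau$ form a hyperedge.
\end{itemize}
The system is satisfiable if and only if there is an $\ell$-hyperclique. Each constraint allows at least one and at most $t$ tuples. We now build $G$, encoding a value $j$ by the length $t+j$, as in the pathwidth reduction of~\cite{BCMP}.
\begin{itemize}
\item For each variable $x$, one cell is a star with center $p_x$ and $t$ edges of lengths $t+1,\dots,2t$.
\item For each constraint, on variables $x_1,\dots,x_r$ with $r\in\{2,3\}$, one cell consists of \emph{ports} $q_1,\dots,q_r$ and a vertex for each allowed tuple $\alpha$. We join $\alpha$ to each $q_j$ by an edge of length $t+\alpha_j$, and we join $q_j$ to $p_{x_j}$ by a cross edge of length $1$.
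\end{itemize}

\begin{lemma}
\label{le:hyper1}
The instance has a solution if and only if the system is satisfiable.
\end{lemma}
\begin{proof}
If the site of a constraint cell is a tuple $\alpha$, then $g(q_j)=t+\alpha_j$, because every other path from $\alpha$ to $q_j$ in the cell has at least three edges. Given a satisfying assignment, choose the corresponding leaves and tuples as sites. By Lemma~\ref{le:ports} they form a solution.

Conversely, consider a solution. We have $g(p_x)\le2t$ for each variable $x$, so $g\le2t$ at every port by Lemma~\ref{le:ports}. Within a constraint cell, any two ports are at distance at least $2t+2$. Hence the site of the cell is not a port, and so it is an allowed tuple. The equalities on the cross edges now show that the values $g(p_x)-t$ satisfy every constraint.
\end{proof}

\begin{lemma}
\label{le:hyper2}
The graph $G$ has treewidth at most $w$.
\end{lemma}
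\begin{proof}
Identify each variable $x$ with $p_x$. Start with a bag containing the $w+1$ block variables. For each $\tau=\{a,b,c\}$, attach to it the path of bags
\[
  \{y(a),y(b),y(c),z_{\tau,a}\},\qquad
  \{y(b),y(c),z_{\tau,a},z_{\tau,b}\},\qquad
  \{y(c),z_{\tau,a},z_{\tau,b},z_{\tau,c}\}.
\]
The variables $x_1,\dots,x_r$ of each constraint now share a bag. Attach to that bag the path of bags $\{q_1,\dots,q_j,x_j,\dots,x_r\}$ for $j=1,\dots,r$. To the last of them attach a bag $\{q_1,\dots,q_r,\alpha\}$ for each allowed tuple $\alpha$. Finally, add a bag of size two for each edge of a star. This is a tree-decomposition of $G$, and every bag other than the first has at most $4\le w+1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
We may assume $\eps<1$. For fixed $w$, the graph has $n=\Theta(\nu^3)$ vertices and is built in $O(\nu^3)$ time. By Lemmas~\ref{le:hyper1} and~\ref{le:hyper2}, an algorithm with running time $O(n^{w+1-\eps})$ would solve \textsc{$\ell$-Hyperclique} in $O(\nu^{\ell-3\eps})$ time.
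\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have given optimal algorithms for the inverse Voronoi problem in trees. Under standard hypotheses, our bounds are also tight for every fixed treewidth $w\ge3$ and, up to a constant factor in the exponent, for planar and general graphs. The following questions remain.
\begin{itemize}
\item What is the optimal exponent for treewidth $2$? Theorem~\ref{thm:tw} gives $O(n^3)$ time, and Theorem~\ref{thm:hyper} does not apply. Fast matrix multiplication might help in this case.
\item Unit lengths make the problem easier in trees, and the reduction in Section~\ref{sec:hyper} uses long edges. Is the exponent $w+1$ still needed when all edges have unit length?
\end{itemize}

\end{document}
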